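\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ww}{\mathfrak w}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

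\title[Products of ideals]{Products of ideals of linear forms in universally Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D07, 14N05}
\keywords{Linear resolution; regularity; universally Koszul algebra; variety of minimal degree.}

\begin{document}

\begin{abstract}
Conca, Nguyen and Vu showed that in a quadric hypersurface every product of ideals of linear forms has a linear resolution. We prove that this holds in every reduced universally Koszul algebra over an algebraically closed field, and that it can fail if the algebra is not reduced or the field is not algebraically closed. This answers a question of Conca, De Negri and Rossi. The main tool is a direct sum decomposition of a product of ideals of linear forms, viewed as a module over a polynomial subring.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $R$ a standard graded $k$-algebra. We write $\reg_R M$ for the Castelnuovo--Mumford regularity of a graded module $M$ over $R$, and $\reg M$ for its regularity over a polynomial ring mapping onto $R$. An ideal is called \emph{linear} if it is generated by linear forms. Koszulness of $R$ means that the graded maximal ideal has a linear resolution. Conca \cite{Con1,Con2} calls $R$ \emph{universally Koszul} if all the linear ideals have one, and he studied the Cohen--Macaulay domains and the monomial algebras with this property. Following \cite{CNV}, $R$ is \emph{universally$^*$ Koszul} if all the products of linear ideals have a linear resolution. The basic example is the polynomial ring.

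\begin{thm}[Conca--Herzog, {\cite[Theorem 3.1]{CH}}]\label{thm_CH}
In a polynomial ring over $k$, a product of $d$ nonzero linear ideals has a $d$-linear resolution.
\end{thm}

These resolutions were later described by Conca and Tsakiris \cite{CT}. For singular rings, Conca, De Negri and Rossi raised the following problem in \cite[Section 5, Question 9]{CDR}.

\begin{quest}\label{quest_CDR}
Is every universally Koszul algebra universally$^*$ Koszul?
\end{quest}

They verified this for some rings of small dimension \cite[Section 5, Theorem 11]{CDR}, and Conca, Nguyen and Vu proved it for quadric hypersurfaces \cite[Theorem 5.1]{CNV}. We know of no later progress. Our main result is the following.

\begin{thm}[Theorem \ref{thm_reduced}]\label{thm_main}
Over an algebraically closed field, every reduced universally Koszul algebra is universally$^*$ Koszul.
\end{thm}

There is no restriction on the characteristic, the dimension or the number of components. For instance, the theorem applies to all the cones over rational normal curves, over the scrolls of type $(a,a)$ and over the Veronese surface. Neither hypothesis can be removed, so in full generality the answer to Question \ref{quest_CDR} is negative.

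\begin{thm}\label{thm_counter}
\begin{enumerate}[\quad\rm(i)]
\item Over any field, $k[x,y,s,t]/(x^2,y^2)$ is universally Koszul, but its ideal $(s,t)(s-x,t-y)$ is not linearly presented.
\item If $k$ has a simple field extension of degree $4$, there is a universally Koszul domain over $k$ which is not universally$^*$ Koszul.
\end{enumerate}
\end{thm}

Both examples are defined by two quadrics. Thus, in terms of the number of equations, the theorem of \cite{CNV} is sharp.

The method of \cite{CNV} is to bound the absolute regularity of certain $\Tor$ modules. The bound in question, called $\Tor$-linearity, fails for the scroll of type $(2,2)$ by \cite[Example 3.6]{CNV}. We bound the regularity over $R$ instead, and call the resulting property \emph{relative $\Tor$-linearity} (Definition \ref{defn_rel}). It implies that all polynomial extensions of $R$ are universally$^*$ Koszul. Theorem \ref{thm_main} is then part of the next statement, which also covers many non-reduced rings.

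\begin{thm}\label{thm_class}
The class of relatively $\Tor$-linear $k$-algebras is closed under polynomial extensions and fibre products over $k$. It contains the quadric hypersurfaces, the algebras with $\dim R\le1$ and $\reg R\le 1$ and, if $k$ is algebraically closed, the reduced universally Koszul algebras.
\end{thm}

In Section \ref{sect_split} we decompose a product of linear ideals of $S[s_1,\dots,s_n]$ into finitely generated modules over the polynomial ring $S$. This reduces questions on a cone to questions on its base. In Section \ref{sect_base} we treat the smooth bases, using the main estimate of \cite{CNV} for quadrics. In Section \ref{sect_reduced} we show, with the help of a theorem of Eisenbud, Green, Hulek and Popescu \cite{EGHP}, that a reduced universally Koszul scheme consists of such bases and of cones, glued at finitely many points.

\section{Regularity of complexes}

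Algebras are standard graded, and modules are graded unless otherwise indicated. The letters $S$ and $T$ denote polynomial rings, and $\mm$ or $\mm_R$ is the graded maximal ideal. For a complex $E$ of $R$-modules with finitely generated total homology, set
\[
\reg_R E=\sup\{n-i:\Tor_i^R(E,k)_n\ne0\}.
\]
If $S\to R$ is surjective then $\reg_SE=\sup\{p+n:H^p_\mm(E)_n\neq0\}$, and we denote this number by $\reg E$. Exact triangles yield the same inequalities as short exact sequences of modules. The following facts are standard.

\begin{lem}\label{lem_reg}
\begin{enumerate}[\quad\rm(i)]
\item If $Q\to R$ is surjective, then $\reg_QE\le\reg_RE+\reg_QR$.
\item If $\reg R\le1$, then $\reg_RE\le\reg E\le\reg_RE+1$. In particular $R$ is Koszul.
\item If $S\to R$ is surjective and $N$ is a finitely generated $S$-module, then $\reg_R(N\Lot_SE)\le\reg N+\reg_RE$.
\item If $H$ is a finitely generated module over $R[s]=R[s_1,\dots,s_n]$, then $\reg_{R[s]}H=\reg_RK(s;H)$, where $K(s;H)$ is the Koszul complex.
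\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (iii), filter the minimal free resolutions of $E$ over $R$ and of $N$ over $S$ by homological degree. For (iv), use $K(s;H)\simeq H\Lot_{R[s]}R$. It remains to prove the first inequality of (ii). Let $L$ be the minimal $R$-free resolution of $E$ and $e=\reg E$. Suppose that $L_h$ is generated in degrees $\le h+e$ for all $h<i$. Then $\reg L_{<i}\le e+1$, so $\reg L_{\ge i}\le e$. Since $\Tor_i^S(L_{\ge i},k)=L_i\otimes k$, the module $L_i$ is generated in degrees $\le i+e$.
\end{proof}

Chardin \cite{Ch} showed that the regularity of a complex controls that of its homology when the latter has dimension at most $1$. We adapt this idea so as to disregard what happens in dimension at most $1$.

\begin{defn}
A finitely generated $R$-module $H$ is \emph{$e$-covered} if there are a complex $E$ in non-negative homological degrees and a homomorphism $H_0(E)\to H$ such that
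\begin{enumerate}[\quad\rm(i)]
\item $\reg_RE\le e$, and $\dim H_i(E)\le3$ for $i>0$;
\item $H_0(E)\to H$ has kernel of dimension $\le2$ and cokernel of dimension $\le1$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop_cover}
Assume $\reg R\le1$, and let $K$ be a complex of $R$-modules with $\reg K\le d$. If $H_j(K)$ is $(j+d)$-covered for all $j\ge1$, then $\reg_RH_j(K)\le j+d$ for all $j\ge1$.
\end{prop}

\begin{proof}
We use descending induction on $j$. Put $H=H_j(K)$ and $e=j+d$. By induction and Lemma \ref{lem_reg}(ii), the truncation $\tau_{>j}K$ has absolute regularity $\le d+1$. Hence $\reg\tau_{\le j}K\le d$. Since $H^q_\mm(\tau_{<j}K)=0$ for $q\le-j$, the module $H^p_\mm(H)$ embeds in $H^{p-j}_\mm(\tau_{\le j}K)$ for $p\le1$. Therefore $H^p_\mm(H)_n=0$ if $p\le1$ and $p+n>e$.

Let $E\to H$ be as in the definition, and let $E'$ be its cone. Then $\dim H_i(E')\le i+1$ for $i\ge0$, so $H^p_\mm(E')=0$ for $p\ge2$. If $p\le1$ and $p+n>e$, the outer terms of the exact sequence
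\[
H^p_\mm(H)_n\to H^p_\mm(E')_n\to H^{p+1}_\mm(E)_n
\]
vanish, the last one because $\reg E\le e+1$. Thus $\reg_RE'\le\reg E'\le e$. Together with $\reg_RE\le e$, this gives $\reg_RH\le e$.
\end{proof}

\section{Koszul properties and polynomial extensions}

We will often use the following basic facts from \cite{Con1}.

\begin{lem}[Conca]\label{lem_UK}
Let $R$ be universally Koszul, $I$ a linear ideal and $y\in R_1$. Then $R/I$ and $R[t]$ are universally Koszul, and $I:y$ is linear or equal to $R$.
\end{lem}

By iteration, the last assertion also holds for $I:y^\infty$ and for the colon of $I$ by a product of linear forms. In contrast with Lemma \ref{lem_UK}, there is an obstruction to a polynomial extension being universally$^*$ Koszul.

\begin{prop}\label{prop_obstruction}
Let $x_1,\dots,x_n$ be a basis of $Q_1$ for an algebra $Q$, and assume that $\Tor_2^{\Sym Q_1}(Q,k)_j\neq0$ for some $j\ge4$. Then the ideal
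\[
(s_1,\dots,s_n)(s_1-x_1,\dots,s_n-x_n)
\]
of $R=Q[s_1,\dots,s_n]$ has a minimal first syzygy of degree $j$.
\end{prop}

\begin{proof}
Call the two factors $I$ and $I'$. The kernel of $I\otimes_RI'\to II'$ is $\Tor_2^R(R/I,R/I')$. The $s_i$ form a regular sequence, and $s_i$ acts on $R/I'\cong Q$ as $x_i$. So this kernel is the Koszul homology $H=H_2(x;Q)$, which is killed by $\mm_R$ and has $H_j\ne0$. In the exact sequence
\[
\Tor_1^R(II',k)\to H\to (I\otimes_RI')\otimes_Rk
\]
the last term is concentrated in degree $2$. Hence $\Tor_1^R(II',k)_j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
Proposition \ref{prop_obstruction} applies with $j=4$ to a complete intersection $Q$ of two quadrics. By Lemma \ref{lem_UK}, it suffices to check that suitable such $Q$ are universally Koszul.

(i) Let $Q$ be an Artinian complete intersection of two quadrics, such as $k[x,y]/(x^2,y^2)$. It is Koszul and Gorenstein, with Hilbert function $1,2,1$. So the annihilator of a nonzero linear form is generated by a nonzero linear form. Thus the principal linear ideals have linear resolutions, and the only other linear ideal is $\mm$.

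(ii) Let $k(\alpha)$ have degree $4$ over $k$, and let $Q=k[t,\alpha t,\alpha^2t]\subset k(\alpha)[t]$. This domain has Hilbert function $1,3,4,4,\dots$. Its ideal contains two independent irreducible quadrics, and the Hilbert function shows that they generate it. A nonzero linear ideal $I$ contains a regular linear form $z$, and $Q/(z)$ is as in (i). So $\reg_QQ/I=0$ by Lemma \ref{lem_reg}(i).
\end{proof}

We turn to a sufficient condition, modelled on \cite[Definition 3.3 and Proposition 3.5]{CNV}.

\begin{defn}\label{defn_rel}
Assume $\reg R\le1$. A finitely generated $R$-module $M$ is \emph{relatively $\Tor$-linear} if
\[
\reg_{R[s]}\Tor_j^S(T/J,M)\le j+d\qquad\text{for all }j\ge1,
\]
whenever $S\to R$ is surjective, $T=S[s]=S[s_1,\dots,s_n]$ with $n\geq0$, and $J$ is a product of $d$ nonzero linear ideals of $T$. An algebra $R$ is relatively $\Tor$-linear if $\reg R\le1$ and the module $R$ is relatively $\Tor$-linear.
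\end{defn}

Note that the kernel of $S\to R$ may contain linear forms.

\begin{prop}\label{prop_suff}
\begin{enumerate}[\quad\rm(i)]
\item If $R$ is relatively $\Tor$-linear, then $R$ and all its polynomial extensions are universally$^*$ Koszul.
\item If $M$ is relatively $\Tor$-linear over $R$, then so is $M[t]$ over $R[t]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The complex $K=T/J\Lot_TR[s]\simeq T/J\Lot_SR$ has regularity $\le d-1$ over $R[s]$ by Theorem \ref{thm_CH}. By hypothesis $\tau_{>0}K$ has regularity $\le d$. So $H_0(K)=R[s]/JR[s]$ has regularity $\le d-1$.

(ii) Every surjection from a polynomial ring onto $R[t]$ has the form $S[t]\to R[t]$ with $S\to R$ surjective, and $\Tor_j^{S[t]}(T/J,M[t])=\Tor_j^S(T/J,M)$.
\end{proof}

\section{Splitting a product over a subring}\label{sect_split}

In this section we fix $S$, with graded maximal ideal $\nn$. A bar denotes reduction modulo $\nn$.

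We consider graded submodules $D\subseteq G$ of non-negatively graded free $S$-modules, possibly of infinite rank. For $j\ge1$ and any $S$-module $M$, graded or not, put
\[
\Psi_j(D,M)=\Tor_j^S(G/D,M).
\]
Thus $\Psi_1(D,M)=\Ker(D\otimes M\to G\otimes M)$, and $\Psi_j(D,M)=\Tor^S_{j-1}(D,M)$ for $j\ge2$. A homogeneous $S$-linear map $D\to D'$ is \emph{admissible} if it carries $\Psi_1(D,M)$ into $\Psi_1(D',M)$ for all $M$. An admissible map acts on every $\Psi_j$, naturally in $M$ and compatibly with connecting homomorphisms. Maps which extend to the ambient free modules are admissible. So are composites and locally finite sums of admissible maps.

Let $T=S[s_1,\dots,s_n]$ and $P=\ov T$. Let $I_1,\dots,I_d$ be the ideals of $T$ generated by nonzero subspaces $V_1,\dots,V_d$ of $T_1$, and $J=I_1\cdots I_d$. Empty products are unit ideals. For $A\subseteq[d]=\{1,\dots,d\}$, let $U_A$ be the image of $\sum_{i\in A}V_i$ in $P_1$, and put
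\[
J_A=\prod_{i\in A}I_i,\qquad T_A=S[V_i:i\in A]\subseteq T,\qquad J_A'=\prod_{i\in A}V_iT_A,\qquad P^A=P/(U_A).
\]
We call $A$ a \emph{flat} if $U_{\{i\}}\subseteq U_A$ only for $i\in A$. For a flat $A$, let $J^A$ be the image of $J_{[d]\setminus A}$ in $P^A$. It is a product of $d-|A|$ nonzero linear ideals.

The family $I_1,\dots,I_d$ is \emph{essential} if $T=T_{[d]}$. The family $(V_iT_A)_{i\in A}$ is always essential in $T_A$. In particular, every family arises from an essential one by adjoining variables.

\begin{thm}\label{thm_split}
One can attach to each essential family an $S$-submodule $\Gamma\subseteq J$ in such a way that the following hold.
\begin{enumerate}[\quad\rm(i)]
\item $\Gamma$ is generated by a subspace of the degree $d$ part of $J$, and $T_1\Gamma\subseteq\nn J$.
\item Let $\Gamma_A\subseteq J_A'$ be the module attached to $(V_iT_A)_{i\in A}$. There is an isomorphism of graded $S$-modules
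\[
\pi:J\longrightarrow\bigoplus_{A\text{ flat}}\Gamma_A\otimes_kJ^A
\]
such that $\pi$ and $\pi^{-1}$ are admissible and $\ov\pi$ is $P$-linear. Here $\Gamma_A\otimes J^A$ is embedded in $T_A\otimes J^A$, and $P$ acts on the second factor.
\end{enumerate}
\end{thm}

\begin{proof}
By induction on $d$ we construct $\Gamma$ together with an admissible retraction $r:J\to\Gamma$. We first describe some maps which are available once $r_A:J_A'\to\Gamma_A$ is known. Choose complementary variables, so that $T=T_A\otimes_kP^A$, and set
\[
\pi_A=r_A\otimes1:J_A=J_A'\otimes_kP^A\longrightarrow\Gamma_A\otimes_kP^A.
\]
As $\ov{\Gamma_A}$ lives in degree $|A|$, the map $\ov{r_A}$ kills $U_A\ov{J_A'}$. So $\ov{\pi_A}$ is the unique $P$-linear extension of $\ov{r_A}$. We add to the induction the assertion that
\begin{equation}\label{eq_inj}
(\ov{\pi_A})_A:\ov J\longrightarrow\bigoplus_{A\text{ flat}}\ov{\Gamma_A}\otimes_kP^A\quad\text{is injective}.
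\end{equation}
For $d=0$ take $\Gamma=J=S$. Now let $d\ge1$. We call a flat proper if it is not $[d]$.

\emph{Step 1: splitting off the proper flats.} For a proper flat $A$, choose a graded $k$-linear projection $p_A:P^A\to J^A$ and a graded $k$-linear section $\sigma_A$ of $J_{[d]\setminus A}\to J^A$. Put $D=\bigoplus_{A\text{ proper}}\Gamma_A\otimes J^A$, and define admissible maps
\[
\pi'=\bigl((1\otimes p_A)\pi_A\bigr)_A:J\to D,\qquad \iota:D\to J,\quad\iota(\gamma\otimes g)=\gamma\,\sigma_A(g).
\]
Since $J=J_AJ_{[d]\setminus A}$, the map $\ov{\pi_A}$ sends $\ov J$ into $\ov{\Gamma_A}\otimes J^A$. Hence the components of $\ov{\pi'}$ are the $\ov{\pi_A}$.

The diagonal components of $\ov{\pi'}\,\ov\iota$ are identities. By (i), $U_A$ kills $\ov\iota(\ov{\Gamma_A}\otimes J^A)$. On the other hand $\ov{\Gamma_B}\otimes P^B$ has no $U_A$-torsion unless $U_A\subseteq U_B$, that is, unless $A\subseteq B$. So $\theta=1-\pi'\iota$ is strictly triangular modulo $\nn$, and a power of $\theta$ maps $D$ into $\nn D$. It follows that $\theta$ is nilpotent in each degree, and $\pi'\iota$ has the admissible inverse $\sum_{i\ge0}\theta^i$. Set
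\[
\Gamma=\Ker\pi',\qquad r=1-\iota(\pi'\iota)^{-1}\pi',\qquad\pi=(\pi',r):J\to D\oplus\Gamma.
\]
Then $\pi$ is an admissible isomorphism with admissible inverse, and $\ov\Gamma=\Ker\ov{\pi'}$.

\emph{Step 2: the remaining summand.} Let $z\in\ov\Gamma$ and let $A$ be a proper flat. The flats of the subfamily indexed by $A$ are the flats contained in $A$. Apply \eqref{eq_inj} to $J'_A$ and make the flat base change $\ov{T_A}\to P$. This shows that $z$ maps to zero in $\ov{J_A}$. Hence $J_{[d]\setminus A}\,z=0$ in $\ov J$.

If $\qq$ is a prime of $P$ not containing $P_1$, then $A=\{i:U_{\{i\}}\subseteq\qq\}$ is a proper flat, and the image of $J_{[d]\setminus A}$ in $P$ is not contained in $\qq$. We conclude that $\ov\Gamma\subseteq H^0_\mm(\ov J)$.

Both $J$ and $\nn J$ are products of linear ideals of $T$, so Theorem \ref{thm_CH} gives $\reg J/\nn J\le d$. Therefore $H^0_\mm(\ov J)$ is concentrated in degree $d$, and in particular it is killed by $P_1$. This proves (i). It also shows that $\ov r$ is $P$-linear. As $J^{[d]}=k$, assertions (ii) and \eqref{eq_inj} follow.
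\end{proof}

We fix these modules $\Gamma$ once and for all, and call them the \emph{cores} of degree $d$ over $S$.

Let us record how $s_a$ acts after identifying the two sides of $\pi$. For $m\ge d$, let
\[
D^m=\bigoplus_A\Gamma_A\otimes(J^A)_{m-|A|}
\]
be the summand generated in degree $m$, and put $D^{\le m}=\bigoplus_{d\le h\le m}D^h$. Write the action as $1\otimes s_a+\varepsilon_a$. Then $\varepsilon_a$ is admissible, has degree $1$ and vanishes modulo $\nn$. Hence
\begin{equation}\label{eq_eps}
\varepsilon_a(D^m)\subseteq D^{\le m}.
\end{equation}

\begin{thm}\label{thm_transfer}
Let $S\to R$ be surjective with $\reg R\le1$, and let $c$ be an integer. Let $\Psi=\Psi_j(-,M)$ for a finitely generated $R$-module $M$, or let $R=S$ and let $\Psi$ be the identity functor. The following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $\reg_{R[s]}\Psi(J)\le d+c$ for all $d$, all $T=S[s]$ and all products $J$ of $d$ nonzero linear ideals of $T$.
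\item $\reg_R\Psi(\Gamma)\le d+c$ for all $d$ and all cores $\Gamma$ of degree $d$ over $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Adjoining variables does not change regularity, so we only consider essential families. By \eqref{eq_eps}, the complex $K=K(s;\Psi(J))$ is the union of the subcomplexes of $R$-modules
\[
K^{(m)}=\bigoplus_i\textstyle\bigwedge^iP_1\otimes_k\Psi(D^{\le m-i}).
\]
We have $K^{(d-1)}=0$ and
\[
K^{(m)}/K^{(m-1)}=\bigoplus_A\Psi(\Gamma_A)\otimes_kK(s;J^A)_{m-|A|}.
\]
By Theorem \ref{thm_CH}, $J^A$ has a $(d-|A|)$-linear resolution over $P$. So the complex of vector spaces $K(s;J^A)_{m-|A|}$ has homology only in position $m-d$. Consequently the summand indexed by $A$ is either exact or has regularity
\[
\rho_A=\reg_R\Psi(\Gamma_A)+d-|A|
\]
over $R$. It is exact for $m>d+n$, so $K\simeq K^{(d+n)}$ and $\reg_RK\le\max_A\rho_A$. By Lemma \ref{lem_reg}(iv), (ii) implies (i).

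Conversely assume (i). By induction on $d$ we have $\rho_A\le d+c$ for all proper flats. For $m=d+n$ the summand indexed by $[d]$ is $\Psi(\Gamma)\otimes\bigwedge^nP_1$, in position $n$. Hence
\[
\rho_{[d]}\le\max\{\reg_RK,\ \reg_RK^{(d+n-1)}-1\}\le\max\{d+c,\ \rho_{[d]}-1\}.
\]
Since $\rho_{[d]}<\infty$ by Lemma \ref{lem_reg}(ii), we get $\rho_{[d]}\le d+c$.
\end{proof}

Let $\Gamma$ be a core of degree $d\ge1$. Its image in $P$ has positive degree and is killed by $P_1$, so it is zero. Hence $\Gamma\subseteq\nn G$, where $G$ is the free $S$-summand of $T$ generated by the monomials of degree $<d$ in the $s_a$. We call $N=G/\Gamma$ a \emph{core quotient} of degree $d$. Note that $\Psi_j(\Gamma,M)=\Tor_j^S(N,M)$.

\begin{cor}\label{cor_core}
Let $j\ge1$, and let $N$ be a core quotient of degree $d$.
\begin{enumerate}[\quad\rm(i)]
\item $\Tor_j^S(N,k)$ is concentrated in degree $j+d-1$, and $\reg N\le d-1$.
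\item Let $J$ be a product of $d$ nonzero linear ideals and $\ww$ a linear ideal in a polynomial ring $T$. Then $\Tor_j^T(T/J,T/\ww)$ is generated in degree $j+d-1$. It is a direct sum of shifts of products of linear ideals in quotients of $T$ by linear ideals.
\item For every subspace $W\subseteq S_1$, the module $\Tor_j^S(N,S/(W))$ has a $(j+d-1)$-linear resolution.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Theorems \ref{thm_CH} and \ref{thm_transfer}, the latter for the identity functor, show that $\Gamma$ has a $d$-linear resolution.

(ii) Take $S=\Sym\ww_1$, so that the module in question is $\Psi_j(J,k)$. We may assume that the family is essential. Then $\Psi_j(J,k)=\bigoplus_A\Psi_j(\Gamma_A,k)\otimes J^A$. By (i), $\Psi_j(D^m,k)$ is concentrated in degree $j+m-1$. So \eqref{eq_eps} forces $\varepsilon_a$ to act as zero, and the decomposition is $T$-linear.

(iii) By (ii) and Theorem \ref{thm_CH}, condition (i) of Theorem \ref{thm_transfer} holds for $M=R=S/(W)$ and $c=j-1$. So the module has regularity $\le j+d-1$. By (i) it vanishes in smaller degrees.
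\end{proof}

\section{Varieties of minimal degree}\label{sect_base}

We say that a finitely generated $R$-module $M$ is \emph{covered} if $\Tor_j^S(N,M)$ is $(j+d)$-covered for all $j\ge1$, all surjections $S\to R$ and all core quotients $N$ over $S$, where $d$ is the degree of $N$. By Theorem \ref{thm_transfer}, relatively $\Tor$-linear modules are covered.

\begin{prop}\label{prop_glue}
\begin{enumerate}[\quad\rm(i)]
\item Assume $\reg R\le1$. Let $R_1',\dots,R_m'$ be quotients of $R$ with $\reg_RR'_\nu=0$, and let $M_\nu$ be a covered $R'_\nu$-module. If there is a map $\bigoplus_\nu M_\nu\to R$ whose kernel and cokernel have dimension $\le1$, then $R$ is relatively $\Tor$-linear. In particular this holds if $\dim R\le1$.
\item If $R$ is relatively $\Tor$-linear, then so is the module $\mm_R$.
\item If $R'$ and $R''$ are relatively $\Tor$-linear, then so is $R'\times_kR''$.
\end{enumerate}
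\end{prop}

\begin{proof}
Let $N$ be a core quotient of degree $d$, and $j\ge1$.

(i) By Lemma \ref{lem_reg}(i), each $M_\nu$ is covered over $R$. The map $\bigoplus_\nu\Tor_j^S(N,M_\nu)\to\Tor_j^S(N,R)$ is bijective at all primes of dimension $\ge2$, so its target is $(j+d)$-covered. Since $\reg(N\Lot_SR)\le d$, Proposition \ref{prop_cover} and Theorem \ref{thm_transfer} give the result. If $\dim R\le1$, take $m=0$.

(ii) Consider the exact sequence
\[
\Tor_{j+1}^S(N,k)\to\Tor_j^S(N,\mm_R)\to\Tor_j^S(N,R)\to\Tor_j^S(N,k).
\]
The outer terms are concentrated in degrees $j+d$ and $j+d-1$. As $R$ is Koszul, we get $\reg_R\Tor_j^S(N,\mm_R)\le j+d$. Now apply Theorem \ref{thm_transfer}.

(iii) Let $R=R'\times_kR''$. The sequence $0\to R\to R'\times R''\to k\to0$ gives $\reg R\le1$. The summands of $\mm_R=\mm_{R'}\oplus\mm_{R''}$ therefore have linear resolutions, so $\reg_RR'=\reg_RR''=0$. Apply (ii) and (i).
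\end{proof}

\begin{prop}\label{prop_quadric}
Quadric hypersurfaces are relatively $\Tor$-linear.
\end{prop}

\begin{proof}
We use the following consequence of \cite[Theorem 5.2]{CNV}: if $J$ is a product of $d$ nonzero linear ideals in a polynomial ring and $q\neq0$ is a quadric, then $\reg\,(J:q)/J\le d-1$.

In the setting of Definition \ref{defn_rel}, write $R[s]=T/(\ww+(q))$ with $\ww$ linear and $q\notin\ww$. Put $H_j=\Tor_j^T(T/J,T/\ww)$. There are exact sequences
\[
0\to H_j/qH_j\to\Tor_j^S(T/J,R)\to(0:_{H_{j-1}}q)(-2)\to0.
\]
For $j\ge1$, the quadric $q$ is zero or regular on each summand of $H_j$ given by Corollary \ref{cor_core}(ii). Hence $\reg H_j/qH_j\le j+d$ and $\reg(0:_{H_j}q)\le j+d-1$. The second inequality holds for $j=0$ too, by the quoted result in $T/\ww$; it is trivial if $J\subseteq\ww$. So the middle term has regularity $\le j+d$ for $j\ge1$, and Lemma \ref{lem_reg}(ii) concludes the proof.
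\end{proof}

For curves and surfaces we need generators of $\Tor$ in codimension at most one. Let $(F,\partial)$ be the minimal free resolution of a core quotient $N$ of degree $d$. For $j\ge1$, write $F_j=S\otimes_k\Phi_j$, where $\Phi_j$ is the part of degree $j+d-1$.

\begin{lem}\label{lem_local}
Let $\rho:S\to O$ be a homomorphism to an ungraded $k$-algebra, let $W=S_1\cap\Ker\rho$ and $j\ge1$. Consider the natural map
\[
\mu:\Tor_j^S(N,S/(W))\otimes_SO\to\Tor_j^S(N,O).
\]
\begin{enumerate}[\quad\rm(i)]
\item If $O$ is a field, then $\mu$ is bijective.
\item Let $O$ be a discrete valuation ring with uniformizer $\varpi$, and $W_i=S_1\cap\rho^{-1}(\varpi^iO)$. Then $\Tor_j^S(N,O)$ is generated by the image of $\mu$ and the classes of the cycles $\varpi^{-i}\partial c$, where $i\ge1$, $c\in\Phi_{j+1}$ and $\partial c\in W_iF_j$.
\end{enumerate}
\end{lem}

\begin{proof}
By Corollary \ref{cor_core}(iii), the classes in (ii) generate the same $O$-module as the images of the maps
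\[
\beta_i:\Tor_{j+1}^S(N,S/(W_i))\to\Tor_{j+1}^S(N,O/\varpi^iO)\to\Tor_j^S(N,O),
\]
where the second arrow is the connecting map. Expressed through $\mu$ and the $\beta_i$, both assertions make sense with $T/J$ in place of $N$. By Theorem \ref{thm_split}, for a given $\rho$ they hold for all core quotients if and only if they hold for all $T/J$. They are clear if $\rho(S_1)=0$.

\emph{Step 1: localization.} The assertions for $T/J$ concern modules over $T\otimes_SO$, and may be checked at each prime of this ring. Let $\qq$ be the contraction of such a prime to $T$, and let $A=\{i:I_i\subseteq\qq\}$. Multiplication by an element of $J_{[d]\setminus A}$ outside $\qq$ is a map $T/J_A\to T/J$ which is bijective at $\qq$. So it suffices to treat $T/J_A$.

Put $V=\sum_{i\in A}V_i$, $T'=\Sym V$, $S'=\Sym(V\cap S_1)$ and $J'=\prod_{i\in A}V_iT'$. Then $T=(T'\otimes_{S'}S)[u]$ for some variables $u$, and
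\[
\Tor^S_j(T/J_A,M)=\Tor^{S'}_j(T'/J',M)[u]
\]
naturally in the $S$-module $M$. Since $V\subseteq\qq$, the map $\rho$ sends $S'_1$ into the maximal ideal of $O$.

If $O$ is a field, then $S'$ acts on $S/(W)$ and on $O$ through $k$. So $\mu$ is the identity of $\Tor_j^{S'}(T'/J',k)\otimes_kO[u]$, which proves (i). In case (ii), the maps $\mu$ and $\beta_i$ for $S'$ factor through those for $S$. So it suffices to prove (ii) for the restriction of $\rho$ to $S'$.

\emph{Step 2: rescaling.} We prove (ii) by induction on the largest valuation of a nonzero element of $\rho(S_1)$. Restriction to $S'$ does not increase this number, so by Step 1 we may assume $0\ne\rho(S_1)\subseteq\varpi O$. Define $\rho':S\to O$ by $\rho'(w)=\rho(w)/\varpi$ for $w\in S_1$. The induction hypothesis applies to $\rho'$, whose associated subspaces are $W'=W$ and $W_i'=W_{i+1}$.

Let $\partial$ and $\partial'$ be the differentials of $F\otimes_\rho O$ and $F\otimes_{\rho'}O$. In position $j\ge1$ both complexes have the term $\Phi_j\otimes_kO$. For $j\ge2$ we have $\partial=\varpi\partial'$ on this term. For $j=1$, each coordinate of $\partial$ in a homogeneous basis of $F_0$ is a power of $\varpi$ times the same coordinate of $\partial'$. Hence the two complexes have the same cycles in positions $j\ge1$.

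By induction and Corollary \ref{cor_core}(iii), these cycles are generated by the $c\in\Phi_j$ with $\partial c\in WF_{j-1}$, together with the elements
\[
\varpi^{-i}\partial'c=\varpi^{-i-1}\partial c,\qquad i\ge0,\quad c\in\Phi_{j+1},\quad\partial c\in W_{i+1}F_j.
\]
Here $i=0$ accounts for the boundaries of $\partial'$, since $W_1=S_1$. This proves (ii) for $\rho$.
\end{proof}

We write $S(a,a)$ for the scroll $\PP^1\times\PP^1$, embedded by the forms of bidegree $(a,1)$.

\begin{prop}\label{prop_bases}
Let $k$ be algebraically closed, and let $R$ be the homogeneous coordinate ring of a variety $Y$. The ideal $M\subset R$ is covered in each of the following cases:
\begin{enumerate}[\quad\rm(a)]
\item $Y$ is a rational normal curve and $M\ne0$ is a linear ideal with a linear resolution;
\item $Y$ is the Veronese surface in $\PP^5$ and $M$ is the ideal of a point;
\item $Y=S(a,a)$ and $M=\mm_R$.
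\end{enumerate}
Consequently these three algebras are relatively $\Tor$-linear.
\end{prop}

\begin{proof}
In all cases $R$ is a normal domain with $\reg R\le1$, and $\dim R/M\le1$. Also $\reg_RM=1$; in (b) and (c) this follows from Lemma \ref{lem_reg}(ii) applied to $R/M$.

Let $S\to R$ be surjective, $W$ its kernel in degree $1$, and $N$ a core quotient of degree $d$. For $j\ge1$ put
\[
H=\Tor_j^S(N,M),\qquad E=\Tor_j^S(N,S/(W))\Lot_{S/(W)}M.
\]
Then $\reg_RE\le j+d$ by Corollary \ref{cor_core}(iii) and Lemma \ref{lem_reg}(iii), and $\dim H_i(E)\le\dim R\le3$. By Lemma \ref{lem_local}(i), the natural map $H_0(E)\to H$ is bijective at the zero ideal. This settles (a), where $\dim R=2$.

In cases (b) and (c), call a class in $H_{j+d}$ \emph{special} if it is killed by a nonzero linear form. Choose finitely many special classes whose span contains all of them. For each one, killed by $x$ say, add to $E$ a summand $(R/(x))(-j-d)$ in position $0$ whose generator maps to that class. We still have $\reg_RE\le j+d$, and $H_0(E)\to H$ is still bijective at the zero ideal. It remains to show that it is surjective at each homogeneous prime $\pp$ of height one.

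Such a prime corresponds to an irreducible form $f$ on $\PP^2$ or $\PP^1\times\PP^1$. Apply Lemma \ref{lem_local}(ii) to $O=R_\pp=M_\pp$. The image of $W_i$ in $R_1$ consists of the forms divisible by $f^i$. Let $\varpi^{-i}\partial c$ be a nonzero cycle as in that lemma. Then there is a nonzero form $x=f^ih\in R_1$. Choose a form $g$ of the same degree or bidegree as $f^i$, not divisible by $f$, and vanishing at the given point in case (b).

Multiplication by $g/f^i$ sends the image of $W_i$ into $M_1$. So $z=(g/f^i)\,\partial c$ is a cycle of $F\otimes_SM$ of degree $j+d$, and it differs from $\varpi^{-i}\partial c$ by a unit of $O$. Its class is special, because $xz=\partial(c\otimes gh)$ with $gh\in M_1$. Hence $H_0(E)\to H$ is surjective at $\pp$.

The last assertion follows from Proposition \ref{prop_glue}(i).
\end{proof}

\section{Reduced universally Koszul algebras}\label{sect_reduced}

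Until the end of the proof of the next theorem, $k$ is algebraically closed, $R$ is a reduced universally Koszul algebra, and $X=\Proj R$ is embedded in $\PP=\Proj\Sym R_1$. Components are irreducible components, and $\langle Z\rangle$ is the linear span of $Z$.

\begin{thm}\label{thm_reduced}
The algebra $R$ is relatively $\Tor$-linear. In particular, it is universally$^*$ Koszul.
\end{thm}

To describe $X$ we need the following result.

\begin{thm}[Eisenbud--Green--Hulek--Popescu, {\cite[Theorem 0.4]{EGHP}}]\label{thm_EGHP}
Suppose that the coordinate ring of a reduced projective scheme has regularity $\le1$. Then its components are varieties of minimal degree in their spans, and they can be ordered as $Y_1,\dots,Y_m$ so that
\[
(Y_1\cup\dots\cup Y_i)\cap Y_{i+1}=\langle Y_1\cup\dots\cup Y_i\rangle\cap\langle Y_{i+1}\rangle\qquad\text{for all }i<m.
\]
\end{thm}

\begin{prop}\label{prop_small}
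We have $\reg R\le1$, and the ideal of every union of components of $X$ is linear.
\end{prop}

\begin{proof}
We use induction on $\dim_kR_1$, the cases $\dim_kR_1\le1$ being trivial. Recall two classical facts about a reduced projective scheme $Z$. Its general hyperplane section is reduced, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}. If $Z$ is connected of positive dimension and a linear form $l$ vanishes on no component, then $Z\cap V(l)$ spans $\langle Z\rangle\cap V(l)$, because $H^1(\mathcal I_Z)=0$.

\emph{Step 1: if a connected union of components spans $\PP$, then $\reg R\le1$.} For general $l,y\in R_1$, the saturation $(l):y^\infty$ of $(l)$ is radical and linear. As $X\cap V(l)$ spans $V(l)$, it equals $(l)$. By induction, $\reg R=\reg R/(l)\le1$.

\emph{Step 2: the second assertion.} We first show that every minimal prime $\pp$ is linear. If all nonzero linear forms are regular, then every component spans $\PP$. By Step 1 and Theorem \ref{thm_EGHP}, $X$ is irreducible, so $\pp=0$.

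Otherwise let $x\ne0$ be a linear zerodivisor. If $x\notin\pp$, then $\pp\supseteq0:x$. If $x\in\pp$, the linear ideal $0:x$ contains a linear form $y\notin\pp$, and $\pp\supseteq0:y$. In both cases $\pp$ contains a nonzero radical linear ideal, so $\pp$ is linear by induction.

Now choose a general linear form in each minimal prime. The ideal of a union of components is the annihilator of the product of the forms chosen for the other components. It is therefore linear.

\emph{Step 3: the disconnected case.} By Step 1 we may assume $X=X'\sqcup X''$ with both parts nonempty and $X'$ connected. Their ideals $I'$ and $I''$ are linear, and $R/I'$ and $R/I''$ have regularity $\le1$ by induction. It suffices to prove $\langle X'\rangle\cap\langle X''\rangle=\emptyset$, since then $R=R/I'\times_kR/I''$. This is clear if $X'$ is a point, so assume $\dim X'\ge1$.

The linear system $I''_1$ has no base points on $X'$. We claim that it embeds $X'$. Let $p\in X'$, and write $I''_1=W\oplus kx$, where $W$ consists of the forms vanishing at $p$. The fibre through $p$ is the scheme $Z=X'\cap V(W)$. It is finite, since $x$ has no zero on it. The coordinate ring $Q=R/(W)^{\rm sat}$ of $Z\sqcup X''$ is universally Koszul.

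Let $y$ be a general linear form vanishing at $p$. Then $0:_Qy$ is nonzero, and it is contained in the ideal $xQ$ of $X''$. Being linear, it contains $x$. So $y$ vanishes on the scheme $Z$. As $y$ is general, $Z$ is the reduced point $p$, and the claim follows.

By Bertini's theorem, $X'\cap V(l)$ is now reduced for general $l\in I''_1$. By induction, the coordinate ring $R/(l)^{\rm sat}$ of $(X'\cap V(l))\sqcup X''$ has regularity $\le1$. This scheme is thus linearly normal, so its two parts have disjoint spans. These spans are $\langle X'\rangle\cap V(l)$ and $\langle X''\rangle$. Since $\langle X''\rangle\subseteq V(l)$, we get $\langle X'\rangle\cap\langle X''\rangle=\emptyset$.
\end{proof}

So every union of components of $X$ is again universally Koszul, and Theorem \ref{thm_EGHP} applies to it. In particular two components $Y\ne Y'$ meet in the linear space $\Lambda=\langle Y\rangle\cap\langle Y'\rangle$. For $x\in\Lambda$, the Zariski tangent spaces satisfy
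\begin{equation}\label{eq_tangent}
\dim T_x(Y\cup Y')=\dim T_xY+\dim T_xY'-\dim\Lambda>\dim T_xY.
\end{equation}
To see this, take coordinates $(\lambda,a,b)$ on $\langle Y\cup Y'\rangle$ with $\langle Y\rangle=V(b)$ and $\langle Y'\rangle=V(a)$. The equations of $Y$ in $k[\lambda,a]$ lie in $(a)$. So they vanish on $Y'$, and their differentials at $x$ involve only the $a$'s. The same holds with the roles exchanged, and \eqref{eq_tangent} follows.

For a smooth irreducible curve $C\subseteq X$, call $x\in C$ a \emph{jump point} if $\dim T_xX$ is larger than at a general point of $C$. The next inequality is the source of all the restrictions on $X$ that we need.

\begin{lem}\label{lem_jump}
Let $C\subseteq X$ be a smooth irreducible curve whose ideal $\pp\subset R$ is linear. Let $\Nc$ be its conormal sheaf in $X$, let $\Ec$ be $\Nc(1)$ modulo torsion, and let $\Sigma$ be the set of jump points. Then
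\[
\deg\Ec+|\Sigma|\le\deg C.
\]
\end{lem}

\begin{proof}
Let $r$ be the rank of $\Ec$. The space $\pp_1$ generates $\Nc(1)$, and $\Sigma$ is the set where the fibre of $\Nc(1)$ has dimension $>r$. Choose general $w_1,\dots,w_r,y\in\pp_1$. They are linearly independent in the fibres over $\Sigma$, and they generate $\Ec$ because $C$ is a curve. The section $w_1\wedge\dots\wedge w_r$ of $\det\Ec$ vanishes on a divisor $\Delta$ of degree $\deg\Ec$, disjoint from $\Sigma$.

Let $I=(w_1,\dots,w_r)$. By Nakayama's lemma $I_\pp=\pp R_\pp$, so $I:y\not\subseteq\pp$. By Lemma \ref{lem_UK} there is a linear form $z\notin\pp$ with $zy\in I$. In the sheaf $\Nc(1)/(w_1,\dots,w_r)$, the section $y$ is nonzero at the points of $\Sigma$ and generates a copy of $\Oc_\Delta$ near $\Delta$. Since $z$ kills it, the nonzero section $z|_C$ vanishes on $\Delta+\Sigma$.
\end{proof}

\begin{prop}\label{prop_blocks}
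The components of $X$ can be partitioned so that the union $B$ of each part is one of the following. Here $\partial B$ is the intersection of $B$ with the union of the remaining components.
\begin{enumerate}[\quad\rm(1)]
\item A cone with a vertex $p$ such that $\partial B\subseteq\{p\}$.
\item A rational normal curve.
\item A Veronese surface with $|\partial B|\le1$.
\item A smooth quadric of dimension $\ge2$ or a scroll $S(a,a)$, with $\partial B=\emptyset$.
\end{enumerate}
\end{prop}

For irreducible $X$ this recovers Conca's list of universally Koszul Cohen--Macaulay domains \cite{Con1}.

\begin{proof}
For a component $Y$, let $\Lambda_Y$ be the linear space of its vertices; thus $\Lambda_Y=Y$ if $Y$ is linear. By the Del Pezzo--Bertini theorem \cite[Theorem 0.1]{EGHP}, a nonlinear $Y$ is a cone, with possibly empty vertex $\Lambda_Y$, over a smooth quadric, a smooth rational normal scroll or the Veronese surface. Its singular locus is $\Lambda_Y$.

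\emph{Step 1: components with $\Lambda_Y=\emptyset$.} Let $Y$ be a scroll of type $(a_1,\dots,a_n)$ with $1\le a_1\le\dots\le a_n$ and $n\ge2$. Its directrix of degree $a_1$ has a linear ideal in $Y$, and $\Ec=\bigoplus_{i\ge2}\Oc_{\PP^1}(a_i)$. Lemma \ref{lem_jump} for $Y$ gives $n=2$ and $a_1=a_2$.

Let $Y$ be as in (4), and suppose that it meets another component $Y'$ at $p$. If $Y$ is a quadric, the lines through $p$ span the tangent space at $p$, so one of them, say $C$, is not contained in the linear space $Y\cap Y'$. If $Y=S(a,a)$ with $a\ge2$, let $C$ be the curve $\PP^1\times\{\mathrm{pt}\}$ of degree $a$ through $p$. Again $C\not\subseteq Y\cap Y'$. In both cases $C$ has a linear ideal, and $\deg\Ec=\deg C$ when $\Ec$ is computed in $Y$. Passing to $Y\cup Y'$ does not change $\Ec$, and makes $p$ a jump point by \eqref{eq_tangent}. This contradicts Lemma \ref{lem_jump}.

Any two points of a Veronese surface lie on a conic with linear ideal and $\deg\Ec=1$. The same argument shows that at most one point of such a component lies on other components.

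\emph{Step 2: lines.} Let $\Zc$ be the collection of all components $Y$ and all vertex spaces $\Lambda_Y$, and let $\Zc(x)=\{Z\in\Zc:x\in Z\}$. We claim that if $p$ and $q$ lie on a line $L\subseteq X$, then one of $\Zc(p)$ and $\Zc(q)$ contains the other.

Each $Z\in\Zc$ is a linear section of $X$. So if the claim fails, there are components $Y_i$ and $Z_i\in\{Y_i,\Lambda_{Y_i}\}$ with $Z_1\cap L=\{p\}$ and $Z_2\cap L=\{q\}$, where $p\neq q$. Clearly $Y_1\ne Y_2$. The union $Y_1\cup Y_2$ is a linear section of $X$ containing $p$ and $q$, so it contains $L$. Say $L\subseteq Y_1$.

Then $Z_1=\Lambda_{Y_1}\ne Y_1$. So $\dim T_xY_1$ is constant on $L\setminus\{p\}$ and larger at $p$. Either $L\cap Y_2=\{q\}$, or $L\subseteq Y_2$ and $L\cap\Lambda_{Y_2}=\{q\}$. In both cases \eqref{eq_tangent} shows that $\dim T_x(Y_1\cup Y_2)-\dim T_xY_1$ is constant on $L\setminus\{q\}$ and larger at $q$. Thus $L$ has two jump points in $Y_1\cup Y_2$. Since $\Ec$ is globally generated, $\deg\Ec\ge0$, and this contradicts Lemma \ref{lem_jump}.

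\emph{Step 3: cones.} Let $B$ be a connected component of the union of all $Y$ with $\Lambda_Y\ne\emptyset$. Choose $p\in B$ with $|\Zc(p)|$ maximal. By Step 2, $\Zc(q)\subseteq\Zc(p)$ for every $q\in B$ joined to $p$ by a line in $X$.

Let $Y\subseteq B$ be a component through $p$. Taking $q\in\Lambda_Y$ shows that $p\in\Lambda_Y$. We may then take for $q$ any point of $Y$, which shows that every component of $X$ meeting $Y$ passes through $p$. Since $B$ is connected, $p$ is a vertex of all its components, and every other component meeting $B$ contains $p$. By Step 1 such a component is a rational normal curve of degree $\ge2$ or a Veronese surface. It contains no line, so it meets each component of $B$ only at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_reduced}]
We use induction on $\dim R$. We know that $\reg R\le1$, so the case $\dim R\le1$ is in Proposition \ref{prop_glue}(i). For each $B$ as in Proposition \ref{prop_blocks}, let $R_B$ be its coordinate ring. It is the quotient of $R$ by a linear ideal, so it is universally Koszul and $\reg_RR_B=0$. We choose a covered linear ideal $M_B\subset R_B$ which vanishes on $\partial B$ and has $\dim R_B/M_B\le1$.

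In case (1) we have $R_B=R'[t]$, where $R'$ is reduced, universally Koszul and of smaller dimension. Let $M_B=\mm_{R'}[t]$ be the ideal of $p$. It is relatively $\Tor$-linear, hence covered, by induction and Propositions \ref{prop_glue}(ii) and \ref{prop_suff}(ii).

In case (2) let $M_B$ be generated by the linear forms vanishing on $\partial B$. It is nonzero because the union of the other components has a linear ideal. In case (3) let $M_B$ be the ideal of a point $p$ with $\partial B\subseteq\{p\}$. In case (4) let $M_B$ be the graded maximal ideal. These ideals are covered by Proposition \ref{prop_bases} or, for quadrics, by Propositions \ref{prop_quadric} and \ref{prop_glue}(ii).

Linear forms on the components of $X$ which agree on the intersections of the affine cones glue to a linear form on $X$. This follows by induction along the ordering in Theorem \ref{thm_EGHP}. In particular, each linear form in $M_B$ extends by zero to an element of $R_1$. Inside $\prod_BR_B$ we therefore have
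\[
\bigoplus_BM_B\subseteq R.
\]
The quotient embeds in $\prod_BR_B/M_B$, so it has dimension $\le1$. By Proposition \ref{prop_glue}(i), $R$ is relatively $\Tor$-linear. By Proposition \ref{prop_suff}(i), it is universally$^*$ Koszul.
\end{proof}

Theorem \ref{thm_class} now follows from Theorem \ref{thm_reduced} and Propositions \ref{prop_suff}(ii), \ref{prop_glue} and \ref{prop_quadric}.

\begin{rem}
In \cite[Figure 1]{CNV} the reversibility of three implications, labelled (1)--(3), is left open. Theorem \ref{thm_counter} shows that (3) is not reversible. Neither is (2): the coordinate ring of $S(2,2)$ is universally$^*$ Koszul by Proposition \ref{prop_bases}, and it is not $\Tor$-linear by \cite[Example 3.6]{CNV}. Our results do not decide (1).
\end{rem}

For monomial algebras, reduced or not, the positive and negative results match exactly.

\begin{cor}\label{cor_monomial}
Let $k$ be any field of characteristic $\ne2$, and let $R$ be a universally Koszul algebra defined by monomials. Then all polynomial extensions of $R$ are universally$^*$ Koszul if and only if $\reg R\le1$.
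\end{cor}

\begin{proof}
By the classification in \cite{Con2}, $R$ is obtained by polynomial extensions and fibre products from $k$ and the algebras
\[
k[x_1,\dots,x_m]/\bigl((x_1,\dots,x_{m-1})^2+(x_m^2)\bigr),\qquad m\ge1.
\]
If no $m\ge2$ occurs, then $R$ is relatively $\Tor$-linear by Theorem \ref{thm_class}, and both conditions hold. Otherwise there are variables $x,y$ with $x^2=y^2=0\ne xy$ in $R$. The defining ideal then has a minimal syzygy of multidegree $x^2y^2$. So $\reg R\ge2$, and Proposition \ref{prop_obstruction} shows that the first condition fails as well.
\end{proof}

The algebras in Theorem \ref{thm_counter} have regularity $2$, while those in Theorem \ref{thm_class} have regularity at most $1$. This leads to the following question, which we have not been able to answer.

\begin{quest}
Is every universally Koszul algebra with $\reg R\le1$, reduced or not, universally$^*$ Koszul?
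\end{quest}

\begin{thebibliography}{99}

\bibitem{Ch}
M. Chardin,
\emph{On the behavior of Castelnuovo--Mumford regularity with respect to some functors}.
Preprint (2007), arXiv:0706.2731.

\bibitem{Con1}
A. Conca,
\emph{Universally Koszul algebras}.
Math. Ann. {\bf 317} (2000), 329--346.

\bibitem{Con2}
A. Conca,
\emph{Universally Koszul algebras defined by monomials}.
Rend. Sem. Mat. Univ. Padova {\bf 107} (2002), 95--99.

\bibitem{CDR}
A. Conca, E. De Negri and M.E. Rossi,
\emph{Koszul algebras and regularity}.
In \emph{Commutative Algebra}, Springer (2013), 285--315.

\bibitem{CH}
A. Conca and J. Herzog,
\emph{Castelnuovo--Mumford regularity of products of ideals}.
Collect. Math. {\bf 54} (2003), 137--152.

\bibitem{CNV}
A. Conca, H.D. Nguyen and T. Vu,
\emph{Products of ideals of linear forms in quadric hypersurfaces}.
arXiv:1706.08066 (2017).

\bibitem{CT}
A. Conca and M.C. Tsakiris,
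\emph{Resolution of ideals associated to subspace arrangements}.
arXiv:1910.01955 (2019).

\bibitem{EGHP}
D. Eisenbud, M. Green, K. Hulek and S. Popescu,
\emph{Small schemes and varieties of minimal degree}.
Amer. J. Math. {\bf 128} (2006), 1363--1389; arXiv:math/0404517.

\bibitem{J}
J.-P. Jouanolou,
\emph{Th\'eor\`emes de Bertini et applications}.
Progress in Mathematics {\bf 42}, Birkh\"auser, Boston, 1983.

\end{thebibliography}
\end{document}
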